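\documentclass[11pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Gravitational lensing by rotating Einstein--Born--Infeld black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rotating black holes of Einstein--Born--Infeld theory are analyzed as lenses, using a solution of the field equations and the light cone of the nonlinear electrodynamics. The calculation is of first order in the angular momentum $J$, and it holds for any inclination, charge $Q$ and Born--Infeld parameter $b$ with a nondegenerate horizon. It is proved that light is dragged faster than the inertial frames. The positions, magnifications and caustics of the relativistic images of every order are found, together with their strong deflection limit. For $b\to\infty$, the caustics drift by $0.710\,J/Q^{2}$ per radian of deflection, whatever the mass $M$, in place of the Kerr value $0.385\,J/M^{2}$.
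\end{abstract}

\section{Introduction}

Rays that wind around a black hole before escaping produce infinite sequences of relativistic images \cite{virbhadra}. Near the photon sphere the deflection angle diverges logarithmically, and a few coefficients fix the positions and magnifications of these images. This approximation, the strong deflection limit, was applied to the Reissner--Nordstr\"{o}m geometry by Eiroa, Romero and Torres \cite{eiroto} and formulated for general static lenses by Bozza \cite{bozza}. Its error term was revised by Tsukamoto \cite{tsukamoto}. Rotation moves the caustics away from the optical axis, as Rauch and Blandford \cite{rauch} found for the Kerr geometry. Bozza \textit{et al.} \cite{bozzakerr} described this effect analytically by expanding in the spin, and Gralla and Lupsasca \cite{gralla} treated Kerr lensing without that expansion.\\

In Born--Infeld electrodynamics \cite{borninf}, light follows the null geodesics of an effective metric that depends on the background field \cite{boillat,gibher}. Lensing by the static black holes of this theory \cite{hoffmann,gibras} was studied by Eiroa \cite{eiroa}, who computed the strong deflection coefficients numerically. The effective metric adopted there has an inverted factor in its angular part. The correct one was used by He \textit{et al.} \cite{he} for the shadow and by Chen \textit{et al.} \cite{chen} for lensing by naked singularities. The shadows and images of rotating Born--Infeld black holes have been calculated from null geodesics of Newman--Janis metrics \cite{nj}, which do not solve the field equations. Kubiz\v{n}\'{a}k, Tahamtan and Sv\'{\i}tek \cite{kts} gave the ordinary differential equations for slow rotation in general nonlinear electrodynamics, and rotating Born--Infeld black holes were constructed numerically in Ref.~\cite{cheng}. For Euler--Heisenberg theory, Yuan \textit{et al.} \cite{yuan} traced rays of the effective metric numerically, at first order in the coupling and on a Newman--Janis background.\\

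The present work extends the results of Ref.~\cite{eiroa} to rotating black holes, with the correct light cone and with no expansion in the charge or the coupling. The spin is kept to first order. This appears to be the first treatment of the relativistic images of a rotating Born--Infeld black hole that satisfies the field equations. Section 2 constructs the slowly rotating solution and its light cone. Section 3 gives the deflection and precession angles, and Sec.~4 the images and caustics. Section 5 contains closed formulas for small charge and for strong nonlinearity, and a check against a separate calculation at arbitrary spin. The scope of the results is discussed in Sec.~6.

\section{Slowly rotating Einstein--Born--Infeld black holes}

The electromagnetic Lagrangian, minimally coupled to Einstein gravity, is\footnote{Gaussian units with the gravitational constant and the speed of light equal to one are used, with signature $(-+++)$. Primes are derivatives with respect to the argument.}
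\begin{equation}
L_{BI}=\frac{1-\sqrt{\det(\delta^{\mu}_{\nu}+bF^{\mu}{}_{\nu})}}{4\pi b^{2}}
=\frac{1-\sqrt{1+b^{2}(\mathbf{B}^{2}-\mathbf{E}^{2})-b^{4}(\mathbf{E}\cdot\mathbf{B})^{2}}}{4\pi b^{2}} .
\end{equation}
Both polarizations have wave covectors that are null for the symmetric part of $(g+bF)^{-1}$ \cite{boillat,gibher}. Varying the determinant with respect to the metric shows that this tensor is proportional to
\begin{equation}
C^{\mu\nu}=g^{\mu\nu}-4\pi b^{2}T^{\mu\nu}.
\label{cone}
\end{equation}
Duality rotations preserve $g_{\mu\nu}$ and $T^{\mu\nu}$ \cite{gibras}, and hence the rays. It is therefore enough to take a magnetic charge $Q\neq0$. For a dyon, $Q^{2}=Q_{E}^{2}+Q_{M}^{2}$. With
\begin{equation}
\ell=\sqrt{|bQ|},\qquad W=\sqrt{r^{4}+\ell^{4}},\qquad \sigma=\frac{r^{2}}{W},\qquad \tau=1-\sigma^{2}=\frac{\ell^{4}}{W^{2}},
\end{equation}
the static metric function \cite{gibras} is given by
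\begin{equation}
r\psi=r-2M+\int_{r}^{\infty}(1-G)\,dr,\qquad G=(r\psi)'=1-\frac{2Q^{2}}{W+r^{2}} .
\label{psi}
\end{equation}
The horizon $r_{h}>0$ is the largest zero of $\psi$, and it is assumed nondegenerate, $G(r_{h})>0$. Since $G$ increases,
\begin{equation}
0<\psi<G\qquad (r>r_{h}).
\label{psiG}
\end{equation}

To first order in the angular momentum $J>0$, the metric and the potential have the form \cite{kts}
\begin{align}
ds^{2}&=-\psi\,dt^{2}+\psi^{-1}dr^{2}+r^{2}d\vartheta^{2}+r^{2}\sin^{2}\vartheta\,(d\phi-\Omega_{g}\,dt)^{2},\\
A&=-Q\cos\vartheta\,(d\phi-\Omega_{f}\,dt),
\end{align}
where $\Omega_{g}(r)$ and $\Omega_{f}(r)$ are the angular velocities of the inertial frames and of the field lines. Let $y=\Omega_{f}-\Omega_{g}$. Observers with zero angular momentum measure
\begin{equation}
B_{r}=\frac{Q}{r^{2}},\qquad E_{r}=Q\,\Omega_{f}'\cos\vartheta,\qquad E_{\vartheta}=-\frac{Qy\sin\vartheta}{r\sqrt{\psi}} .
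\end{equation}
The induction $\mathbf{D}=4\pi\,\partial L_{BI}/\partial\mathbf{E}$ has components $D_{r}=E_{r}/\sigma$ and $D_{\vartheta}=\sigma E_{\vartheta}$. The momentum density is
\begin{equation}
4\pi T^{\hat{t}\hat{\phi}}=-D_{\vartheta}B_{r}=\frac{\sigma Q^{2}y\sin\vartheta}{r^{3}\sqrt{\psi}} .
\label{mom}
\end{equation}
The only equations of first order are the Gauss law and the frame dragging equation \cite{hartle}, which reads $(r^{4}\Omega_{g}')'=-16\pi r^{3}T^{\hat{t}\hat{\phi}}/(\sqrt{\psi}\sin\vartheta)$. With $N=\psi/\sigma$, they are
\begin{equation}
(W\Omega_{f}')'=\frac{2y}{N},\qquad (r^{4}\Omega_{g}')'=-\frac{4Q^{2}y}{N}.
\label{field}
\end{equation}
The Newman--Janis function $\Omega_{g}=a(1-\psi)/r^{2}$, with $a=J/M$, gives $\Omega_{f}=a/r^{2}$ in the second equation. This satisfies the first one only for $\ell=0$.

Define $\Phi=-W\Omega_{f}'$. Equations (\ref{field}) and the condition $\Omega_{g}\sim2J/r^{3}$ at infinity give
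\begin{equation}
y=-\tfrac{1}{2}N\Phi',\qquad -r^{4}\Omega_{g}'=j\equiv6J-2Q^{2}\Phi .
\label{yj}
\end{equation}
Then $y'=j/r^{4}-\Phi/W$ becomes
\begin{equation}
(N\Phi')'=V\Phi-\frac{12J}{r^{4}},\qquad V=\frac{2}{W}+\frac{4Q^{2}}{r^{4}} .
\label{master}
\end{equation}
A solution of the homogeneous equation is
\begin{equation}
\Phi_{0}=\sum_{n=0}^{\infty}K^{n}1,\qquad (Kf)(r)=\int_{r_{h}}^{r}\frac{dr_{1}}{N(r_{1})}\int_{r_{h}}^{r_{1}}Vf\,dr_{2}.
\label{series}
\end{equation}
Because $N$ has a simple zero at $r_{h}$, the function $N^{-1}\int_{r_{h}}^{r}V$ is bounded by a constant $C$ on each bounded interval. There $0\le K^{n}1\le C^{n}(r-r_{h})^{n}/n!$, so the series converges for all $r$. The other homogeneous solution diverges logarithmically at the horizon. The exponents at infinity are $2$ and $-1$, so the increasing function $\Phi_{0}$ grows as $r^{2}$. Consequently, Eq.~(\ref{master}) has exactly one solution that is regular at the horizon and vanishes at infinity:
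\begin{equation}
\Phi(r)=12J\,\Phi_{0}(r)\int_{r}^{\infty}\frac{dr_{1}}{N(r_{1})\Phi_{0}(r_{1})^{2}}\int_{r_{h}}^{r_{1}}\frac{\Phi_{0}(r_{2})}{r_{2}^{4}}\,dr_{2}>0 .
\label{Phi}
\end{equation}
It decays as $1/r$, and it determines
\begin{equation}
\Omega_{f}=\int_{r}^{\infty}\frac{\Phi}{W}\,dr,\qquad \Omega_{g}=\int_{r}^{\infty}\frac{j}{r^{4}}\,dr .
\label{omegas}
\end{equation}
Since $y(r_{h})=0$, both take the same value $\Omega_{H}$ at the horizon. For $\ell=0$ the Kerr--Newman result $\Phi=2a/r$ is recovered.

The signs of these functions follow from a maximum principle. The function $\Phi_{*}=6J/(2Q^{2}+r^{4}/W)$ is strictly decreasing, and Eq.~(\ref{master}) states that $2y'=V(\Phi_{*}-\Phi)$. Therefore
\begin{equation}
\left(\frac{y'}{V}\right)'-\frac{y}{N}=\frac{\Phi_{*}'}{2}<0 .
\end{equation}
At an interior minimum with $y\le0$ the left side would be nonnegative. As $y$ vanishes at $r_{h}$ and at infinity, $y>0$ in between, and so $\Phi$ decreases. Moreover, $y'(r_{h})\ge0$ gives $\Phi(r_{h})\le\Phi_{*}(r_{h})<3J/Q^{2}$. Thus $j$ is increasing, with $0<j<6J$.\\

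In the orthonormal frame, Eqs.~(\ref{cone}) and (\ref{mom}) give
\begin{equation}
-C^{\hat{t}\hat{t}}=C^{\hat{r}\hat{r}}=\frac{1}{\sigma},\qquad C^{\hat{\vartheta}\hat{\vartheta}}=C^{\hat{\phi}\hat{\phi}}=\sigma,\qquad
C^{\hat{t}\hat{\phi}}=-\frac{\sigma\ell^{4}y\sin\vartheta}{r^{3}\sqrt{\psi}} .
\end{equation}
Let $x$ be the tortoise coordinate, $dx=dr/\psi$, and let $\mathbf{L}$ be the angular momentum of a photon, with $L^{2}=p_{\vartheta}^{2}+p_{\phi}^{2}/\sin^{2}\vartheta$ and $L_{z}=p_{\phi}$. Up to terms of order $J^{2}$, the condition $C^{\mu\nu}p_{\mu}p_{\nu}=0$ yields the Hamiltonian
\begin{equation}
-p_{t}=\Omega L_{z}+\sqrt{p_{x}^{2}+\frac{L^{2}}{\rho^{2}}},\qquad
\rho=\frac{r}{\sigma\sqrt{\psi}},\qquad \Omega=\sigma^{2}\Omega_{g}+\tau\,\Omega_{f}.
\label{ham}
\end{equation}
For $J=0$ this agrees with Ref.~\cite{he}. The local tangential speed of light is $\sigma\le1$, whereas the metric used in Ref.~\cite{eiroa} makes it $1/\sigma$. From the signs found above, for $b\neq0$ and $r>r_{h}$,
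\begin{equation}
0<\Omega_{g}<\Omega<\Omega_{f}<\Omega_{H},\qquad \Omega'=\sigma^{2}\Omega_{g}'+\tau\Omega_{f}'+\tau'y<0 .
\label{order}
\end{equation}
So light is dragged faster than the inertial frames and more slowly than the field lines.

\section{Deflection and precession angles}

The shape of $\rho$ is needed first. With $q=G/\psi$, which exceeds one by Eq.~(\ref{psiG}), and $\eta=rG'/G=2\sigma(1-G)/G$, differentiation gives
\begin{equation}
rq'=q(1+\eta-q),\qquad r\eta'=\eta(2\tau-2\sigma-\eta),\qquad r\tau'=-4\tau(1-\tau),
\label{flow}
\end{equation}
and
\begin{equation}
\frac{r\rho'}{\rho}=\frac{3-4\tau-q}{2},\qquad
\rho_{xx}=\frac{\psi^{2}\rho}{4r^{2}}\,\mathcal{E},\qquad
\mathcal{E}=(q-1)(q+3)-2q\eta+T,
\label{rhoxx}
\end{equation}
where $T=8\tau(3-2\tau)$. The derivative $\rho'$ is negative near the horizon, where $q\to\infty$, and for $r\le\ell$, where $\tau\ge1/2$. It is positive at large $r$. Its first zero $r_{ps}$ thus exists and exceeds $\ell$. From Eqs.~(\ref{flow}),
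\begin{equation}
r\mathcal{E}'=2q\left[1-q^{2}+2q\eta+2\eta(\sigma-\tau)\right]-32\tau(1-\tau)(3-4\tau).
\end{equation}
For $r>\ell$ one has $\sigma-\tau\ge1-2\tau>0$. At a zero of $\mathcal{E}$ in this region, eliminating $\eta$ and using $q>1$ gives
\begin{align}
r\mathcal{E}'&=2q\left[2(q-1)+T\right]+2(\sigma-\tau)\left[(q-1)(q+3)+T\right]-32\tau(1-\tau)(3-4\tau)\nonumber\\
&>4(1-\tau)T-32\tau(1-\tau)(3-4\tau)=64\tau^{2}(1-\tau)\ge0 .
\end{align}
Hence $\mathcal{E}$ can only cross zero upward. At $r_{ps}$ one has $\mathcal{E}\ge0$, and equality would make $\rho_{x}$ positive just below $r_{ps}$, which is impossible. It follows that
\begin{equation}
\rho_{xx}>0\qquad\text{for all } r\ge r_{ps}.
\label{convex}
\end{equation}
The static black hole therefore has a single photon sphere, which is nondegenerate. Its radius solves $G=(3-4\tau)\psi$, and its impact parameter is $u_{ps}=\rho(r_{ps})$.\\

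Take $p_{t}=-1$. The quantities $u=|\mathbf{L}|$ and $\xi=L_{z}$ are conserved by Eq.~(\ref{ham}), as in other metrics of Lense--Thirring form \cite{gray}, and $u$ is the impact parameter. The square root in the Hamiltonian generates motion in the plane orthogonal to $\mathbf{L}$. The term $\Omega L_{z}$ turns that plane about the spin axis at the rate $\Omega(r)$. With $U=\rho\,(1-\xi\Omega)$ one has $p_{x}^{2}=(U^{2}-u^{2})/\rho^{2}$. A ray with turning point $x_{0}$ sweeps an angle $\pi+\alpha$ in its plane, while the plane precesses by an angle $\chi$, where
\begin{equation}
\pi+\alpha=2u\int_{x_{0}}^{\infty}\frac{dx}{\rho\sqrt{U^{2}-u^{2}}},\qquad
\chi=2\int_{x_{0}}^{\infty}\frac{\Omega\,U\,dx}{\sqrt{U^{2}-u^{2}}} .
\label{angles}
\end{equation}
These are minus the derivatives of the radial action $2\int p_{x}\,dx$ with respect to $u$ and $\xi$, so $\partial_{\xi}\alpha=\partial_{u}\chi$. To first order in $J$,
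\begin{equation}
\alpha=\alpha_{0}(u)+\xi\,\chi_{0}'(u),\qquad \chi=\chi_{0}(u)>0,
\label{first}
\end{equation}
where $\alpha_{0}$ and $\chi_{0}$ are obtained by putting $U=\rho$ in Eqs.~(\ref{angles}). The substitution $\rho=uv$ gives
\begin{equation}
\pi+\alpha_{0}=2\int_{1}^{\infty}\frac{dv}{\rho_{x}\,v\sqrt{v^{2}-1}},\qquad
\alpha_{0}'=-2\int_{1}^{\infty}\frac{\rho_{xx}\,dv}{\rho_{x}^{3}\sqrt{v^{2}-1}}<0,
\label{mono}
\end{equation}
by Eq.~(\ref{convex}). Also, $\alpha_{0}\to0$ for $u\to\infty$, because $\rho_{x}\to1$.\\

For small $J$, the function $U$ still has a single nondegenerate minimum, $u_{c}(\xi)=U(x_{c})$. To isolate the divergence of Eqs.~(\ref{angles}) as in Ref.~\cite{bozza}, the variable $z=\sqrt{U^{2}-u_{c}^{2}}$ is convenient. It is smooth and increasing for $x\ge x_{c}$, with $z_{x}(x_{c})=\sqrt{u_{c}U_{xx}}$. Let
\begin{equation}
H_{\alpha}(z)=\frac{u_{c}}{\rho\,z_{x}},\qquad H_{\chi}(z)=\frac{\Omega U}{z_{x}},\qquad \epsilon=\frac{u}{u_{c}}-1,\qquad z_{0}^{2}=u_{c}^{2}\,\epsilon(2+\epsilon).
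\end{equation}
Both functions $H$ are smooth on $[0,\infty)$ and decay at least as $1/z$. Integration by parts gives
\begin{equation}
\int_{z_{0}}^{\infty}\frac{H\,dz}{\sqrt{z^{2}-z_{0}^{2}}}=-\int_{0}^{\infty}H'\ln\frac{2z}{z_{0}}\,dz+\int_{0}^{\infty}H'\,\Lambda\!\left(\frac{z}{z_{0}}\right)dz,
\label{parts}
\end{equation}
with $\Lambda(v)=\ln2v$ for $v<1$ and $\Lambda(v)=\ln2v-\operatorname{arccosh}v$ for $v>1$. This function has zero integral and decays as $v^{-2}$. In the last term, $H'$ can therefore be replaced by $H'(z)-H'(0)$, which shows that the term is $O(z_{0}^{2}\ln z_{0})$. The same estimate holds after applying $z_{0}\partial_{z_{0}}$, which only replaces $H'$ by $(zH')'$. The strong deflection limit is then
\begin{equation}
\alpha=-c_{1}(\xi)\ln\epsilon+c_{2}(\xi)+O(\epsilon\ln\epsilon),\qquad
\chi=-d_{1}\ln\epsilon+d_{2}+O(\epsilon\ln\epsilon),
\label{sdl}
\end{equation}
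where the remainders keep their order under $\epsilon\,\partial_{\epsilon}$, and
\begin{align}
c_{1}(\xi)&=\frac{1}{\rho}\sqrt{\frac{u_{c}}{U_{xx}}}\,\bigg|_{x_{c}}, &
c_{2}(\xi)&=c_{1}(\xi)\ln2-\pi-2\int_{0}^{\infty}H_{\alpha}'\ln\frac{z}{u_{c}}\,dz,\label{c12}\\
d_{1}&=\Omega\sqrt{\frac{u_{c}}{U_{xx}}}\,\bigg|_{x_{c}}, &
d_{2}&=d_{1}\ln2-2\int_{0}^{\infty}H_{\chi}'\ln\frac{z}{u_{c}}\,dz .
\end{align}
In what follows, $c_{1}$ and $c_{2}$ without an argument are the static values. By Eq.~(\ref{rhoxx}), the first one is algebraic in $r_{ps}$:
\begin{equation}
\frac{1}{c_{1}^{2}}=\frac{1}{\sigma^{2}}\left[\frac{3-2\tau}{3-4\tau}\,G-\sigma(1-G)\right]_{r_{ps}} .
\label{c1}
\end{equation}
To first order in $J$, the minimum moves by $\xi\rho\,\Omega_{x}/\rho_{xx}$, and there $U_{xx}=\rho_{xx}(1-\xi\Omega)+\xi\rho\,(\Omega_{x}\rho_{xxx}/\rho_{xx}-\Omega_{xx})$, with the right side evaluated at $r_{ps}$. Hence
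\begin{equation}
u_{c}=u_{ps}-\nu_{\infty}\xi,\qquad c_{1}(\xi)=c_{1}(1+\kappa\xi),\qquad d_{1}=c_{1}\nu_{\infty},
\label{coef}
\end{equation}
with
\begin{equation}
\nu_{\infty}=u_{ps}\,\Omega(r_{ps})>0,\qquad
\kappa=\frac{u_{ps}}{2}\,\frac{d}{dx}\left(\frac{\Omega_{x}}{\rho_{xx}}\right)_{r_{ps}} .
\label{nukappa}
\end{equation}
The number $\nu_{\infty}$ is the precession per radian of deflection of the nearly critical rays.

\section{Positions and magnifications of the images}

Let $\hat{\mathbf{o}}$ and $\hat{\mathbf{s}}$ be the directions from the lens to the observer and to a point source. The distances $d_{ol}$, $d_{ls}$ and $d_{os}$ between observer, lens and source are large, and corrections of order $u/d_{ol}$ and $u/d_{ls}$ are neglected. The spin axis $\hat{\mathbf{z}}$ makes an angle $i$ with $\hat{\mathbf{o}}$. On the sky, $\mathbf{e}_{1}=\hat{\mathbf{o}}\times\hat{\mathbf{z}}/\sin i$ points to the approaching side of the black hole. An image lies at angular distance $\theta=u/d_{ol}$ from the lens, in a direction $\mathbf{e}$ at position angle $\varphi$ from $\mathbf{e}_{1}$. Its ray arrives with $\mathbf{L}=u\,\mathbf{e}\times\hat{\mathbf{o}}$, so
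\begin{equation}
\xi=uS,\qquad S=\sin i\cos\varphi .
\end{equation}
If $\mathcal{R}(\chi)$ is the rotation by $\chi$ about $\hat{\mathbf{z}}$, following the ray backward gives the lens equation
\begin{equation}
\mathcal{R}(\chi)\,\hat{\mathbf{s}}=-\cos\alpha\;\hat{\mathbf{o}}-\sin\alpha\;\mathbf{e}.
\label{lens}
\end{equation}

High alignment corresponds to $\alpha=m\pi+\Delta\alpha$ with $|\Delta\alpha|\ll1$. The order $m\ge1$ is even for standard lensing and odd for retrolensing. By Eqs.~(\ref{mono}) and (\ref{sdl}), $\alpha_{0}(u_{m})=m\pi$ has exactly one solution for every $m$, and it is simple. Define
\begin{equation}
\nu(u)=\frac{\chi_{0}'(u)}{\alpha_{0}'(u)},\qquad X(u)=u\,\nu(u),
\end{equation}
and let a subscript $m$ denote evaluation at $u_{m}$, with $\chi_{m}=\chi_{0}(u_{m})$. To first order in $J$ and in $\Delta\alpha$, $\chi=\chi_{m}+\nu_{m}\Delta\alpha$. All the rays with $\Delta\alpha=0$ thus come from the direction
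\begin{equation}
\hat{\mathbf{s}}_{m}=(-1)^{m+1}\,\mathcal{R}(-\chi_{m})\,\hat{\mathbf{o}} .
\label{caustic}
\end{equation}
This is the caustic of order $m$. At this order in $J$ it is a point, displaced against the sense of rotation for every $m$, $Q$ and $b$.

Let $\boldsymbol{\gamma}$ be the part of $(-1)^{m+1}\mathcal{R}(\chi_{m})\hat{\mathbf{s}}$ orthogonal to $\hat{\mathbf{o}}$. Its length $\gamma\ll1$ is the angle between the source and the caustic, seen from the lens. Since $\hat{\mathbf{z}}\times\hat{\mathbf{o}}=-\sin i\,\mathbf{e}_{1}$, Eq.~(\ref{lens}) reduces to
\begin{equation}
\boldsymbol{\gamma}=\Delta\alpha\,(\mathbf{e}+\nu_{m}\sin i\;\mathbf{e}_{1}).
\label{gamma}
\end{equation}
For $\gamma\neq0$ there are two images of order $m$. If $\varphi_{\pm}$ are the position angles of $\pm\boldsymbol{\gamma}$, they have
\begin{equation}
\varphi=\varphi_{\pm}+\nu_{m}\sin i\sin\varphi_{\pm},\qquad \Delta\alpha=\pm\gamma\,(1-\nu_{m}S).
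\label{phi}
\end{equation}
At fixed $\varphi$, Eq.~(\ref{first}) reads $\alpha=\alpha_{0}+X\alpha_{0}'S$. It equals $m\pi$ at $u=u_{m}-X_{m}S$, where $\partial_{u}\alpha=\alpha_{0}'(u_{m})(1+X_{m}'S)$. The angular positions are therefore
\begin{equation}
\theta_{m}=\frac{1}{d_{ol}}\left[u_{m}-X_{m}S-\frac{1-X_{m}'S}{|\alpha_{0}'(u_{m})|}\,\Delta\alpha\right].
\label{theta}
\end{equation}
For $\gamma=0$ the images form an Einstein ring of radius $u_{m}/d_{ol}$, centered at $-(X_{m}\sin i/d_{ol})\,\mathbf{e}_{1}$.

The magnification is a ratio of solid angles. By Eq.~(\ref{gamma}), the element of solid angle of the source, seen from the lens, is $|\Delta\alpha|(1+\nu_{m}S)\,d\alpha\,d\varphi=\gamma\,d\alpha\,d\varphi$. That of the image is $u\,du\,d\varphi/d_{ol}^{2}$. Relative to the unlensed source at distance $d_{os}$, and to leading order in $\gamma$,
\begin{equation}
\mu_{m}=\left(\frac{d_{os}}{d_{ol}d_{ls}}\right)^{2}\frac{u_{m}}{\gamma\,|\alpha_{0}'(u_{m})|}\left[1-(\nu_{m}+X_{m}')\,S\right].
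\label{mu}
\end{equation}
Equations (\ref{caustic})--(\ref{mu}) hold at every order $m$, without the strong deflection approximation.\\

For large $m$, Eq.~(\ref{sdl}) gives $\nu_{m}\to\nu_{\infty}$ and
\begin{equation}
\chi_{m}\simeq\nu_{\infty}(m\pi-c_{2})+d_{2},\qquad
\epsilon_{m}\simeq\exp\frac{c_{2}(\xi)-m\pi-\Delta\alpha}{c_{1}(\xi)},\qquad \xi=u_{ps}S .
\label{chim}
\end{equation}
Solving $u=u_{c}(uS)(1+\epsilon)$ for $u$ and repeating the previous steps leads to
\begin{align}
\theta_{m}&\simeq\frac{u_{ps}}{d_{ol}}\left[1-\nu_{\infty}S+(1-2\nu_{\infty}S)\,\epsilon_{m}\right],\label{thetasdl}\\
\mu_{m}&\simeq\left(\frac{d_{os}}{d_{ol}d_{ls}}\right)^{2}\frac{u_{ps}^{2}\,(1-3\nu_{\infty}S)\,\epsilon_{m}}{c_{1}(\xi)\,\gamma}.\label{musdl}
\end{align}
The images accumulate on a circle displaced by $u_{ps}\nu_{\infty}\sin i/d_{ol}$ toward the receding side. Successive caustics of the same parity are separated by $2\pi\nu_{\infty}$ in azimuth. For $J=0$ and even $m$, the angular source position is $\beta=\gamma d_{ls}/d_{os}$, and Eqs.~(\ref{thetasdl}) and (\ref{musdl}) take the form found in Ref.~\cite{eiroa}, now with the coefficients of the correct light cone.

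\section{Examples}

Units with $M=1$ are used in this section, except where $M$ is shown. As a first example, the charge is taken small at fixed $b$. To order $Q^{2}$, only the uncharged solution $\Phi=2a/r$ is needed in $j$ and in $\tau y$, so
\begin{equation}
\Omega=a\left[\frac{2}{r^{3}}-\frac{Q^{2}}{r^{4}}+\frac{\ell^{4}(r-2)}{r^{7}}\right],\qquad
r_{ps}=3-\frac{2Q^{2}}{3}+\frac{2\ell^{4}}{81},
\end{equation}
with $\ell^{4}=b^{2}Q^{2}$. Equations (\ref{c1}) and (\ref{nukappa}) then give
\begin{align}
u_{ps}&=3\sqrt{3}\left(1-\frac{Q^{2}}{6}+\frac{\ell^{4}}{162}\right), &
c_{1}&=1+\frac{Q^{2}}{9}-\frac{5\ell^{4}}{486},\label{smalla}\\
\nu_{\infty}&=\frac{2a}{3\sqrt{3}}\left(1+\frac{Q^{2}}{3}-\frac{\ell^{4}}{81}\right), &
\kappa&=a\left(\frac{2Q^{2}}{243}+\frac{7\ell^{4}}{6561}\right).\label{smallb}
\end{align}
The nonlinearity increases $u_{ps}$ and decreases $c_{1}$, opposite to the trends of Ref.~\cite{eiroa}. For $Q=0$ the Kerr displacement $u_{ps}\nu_{\infty}=2a$ \cite{bozzakerr} is recovered, and $\kappa$ vanishes. The charge makes the caustic drift smaller than the Kerr one when $|b|>3\sqrt{3}M$.\\

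These values can be checked by expanding in the opposite order. Suppose that the solution with fixed $|a|<1$ can be expanded in $Q$. To order $Q^{2}$, its metric and stress tensor are those of Kerr--Newman. Let
\[
\Delta=r^{2}-2r+a^{2}+Q^{2},\qquad s^{2}=\Delta\left(1-\frac{\ell^{4}}{r^{4}}\right),\qquad k=\xi-a,\qquad P=r^{2}-ak .
\]
With a suitable parameter, the equatorial rays of Eq.~(\ref{cone}) obey
\begin{equation}
\dot{r}^{2}=P^{2}-k^{2}s^{2},\qquad \dot{\phi}=\frac{aP+ks^{2}}{\Delta}.
\end{equation}
Here $\xi>0$, and $a<0$ describes retrograde rays. The circular orbit has $k=r^{2}/(a+s)$ and $2(a+s)=rs'$. The total azimuth diverges as $-\bar{c}\ln\epsilon$, with
\begin{equation}
\bar{c}^{\,2}=\frac{2\dot{\phi}^{2}}{(\dot{r}^{2})''}=\frac{r^{3}s\,s'^{2}}{4\Delta^{2}(s'-rs'')} .
\end{equation}
On the Kerr orbit, $a=\sqrt{r}\,(3-r)/2$, $s=\sqrt{r}\,(r-1)/2$, $s'=2/\sqrt{r}$ and $s'-rs''=3/s$. The $\ell^{4}$ term moves this orbit by $\ell^{4}(r-1)(3r-5)/(12r^{3})$. The radial derivative of $\ln\bar{c}^{\,2}$ is $(r-7)/[r(r-1)]$, and its variation at fixed $r$ is $-\ell^{4}[1-\frac{7}{3}(r-1)+(r-1)^{2}]/r^{4}$. The deviations from the Kerr--Newman values are thus
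\begin{equation}
\delta u_{c}=\frac{\ell^{4}(r-1)}{4r^{5/2}},\qquad
\delta\ln\bar{c}=\frac{\ell^{4}(r-1)(17-9r)}{24r^{4}} .
\label{allspin}
\end{equation}
The second one changes sign for prograde rays at $a=5\sqrt{17}/27\approx0.76$. For slow rotation, $r=3-2a/\sqrt{3}$, and the terms in $a\ell^{4}$ of Eqs.~(\ref{allspin}) are $a\ell^{4}/81$ and $a\ell^{4}/(729\sqrt{3})$. The same two values follow from Eqs.~(\ref{smalla}) and (\ref{smallb}), through $u_{c}=u_{ps}(1-\nu_{\infty})$ and $\bar{c}=c_{1}(\xi)+d_{1}=c_{1}(1+u_{ps}\kappa+\nu_{\infty})$.\\

The second example is the limit of strong nonlinearity, $\ell\to\infty$ with $|Q|$ bounded. Below, $C$ stands for constants independent of $Q$ and $\ell$. From Eq.~(\ref{psi}), $0<1-G\le C/\ell^{2}$ and $0<r\psi-(r-2)\le C/\ell$. Hence $r_{h}\to2$, and $\psi(\ell v)\to1$ with its derivatives, locally uniformly in $v>0$. As $r_{ps}>\ell$, the equation $G=(3-4\tau)\psi$ forces $\tau(r_{ps})\to1/2$, and so
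\begin{equation}
r_{ps}/\ell\to1,\qquad u_{ps}/\ell\to\sqrt{2},\qquad c_{1}\to1/2 .
\label{static}
\end{equation}

Since $j$ is positive and increasing, $\Omega_{H}=\int_{r_{h}}^{\infty}jr^{-4}dr$ implies $j\le81\,\Omega_{H}$ for $r\le3$. In that region, $y'<j/r^{4}$ and $r\psi\ge G(r_{h})(r-r_{h})$ give $y\le C\Omega_{H}\psi$. The same bound holds for $r\ge3$, where $y<\Omega_{H}$ and $\psi>1/3$. Define $f(v)=\Phi(\ell v)/(\ell\Omega_{H})$ and $w=\sqrt{1+v^{4}}$. Equations (\ref{yj}) and (\ref{omegas}) then give
\begin{equation}
0\le-f'\le Cv^{2},\qquad \int_{r_{h}/\ell}^{\infty}\frac{f}{w}\,dv=1 .
\label{fb}
\end{equation}
These imply $0<f\le C$, and therefore $6J=j(r_{h})+2Q^{2}\Phi(r_{h})\le C\ell\,\Omega_{H}$. Equation (\ref{master}) becomes
\begin{equation}
\left(\frac{\psi wf'}{v^{2}}\right)'=\frac{2f}{w}-\frac{2j}{\ell^{3}\Omega_{H}v^{4}},
\end{equation}
and its last term tends to zero for $v>0$. Every sequence of such functions thus has a subsequence converging locally to a bounded solution of $(wf'/v^{2})'=2f/w$. One solution of this equation is $w$, which is unbounded. By reduction of order, the bounded ones are the multiples of
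\begin{equation}
f_{0}(v)=2w(v)\int_{v}^{\infty}\frac{v_{1}^{2}\,dv_{1}}{w(v_{1})^{3}},\qquad
f_{0}(0)=\lambda\equiv\frac{\Gamma(3/4)^{2}}{\sqrt{\pi}}\approx0.8472 .
\end{equation}
Because $\int_{0}^{\infty}f_{0}\,w^{-1}dv=1$, dominated convergence in Eq.~(\ref{fb}) fixes the multiple, and $f\to f_{0}$. The bound on $f'$ gives also $f(r_{h}/\ell)\to\lambda$.

The same bounds show that $0\le j-j(r_{h})\le C\Omega_{H}\min(r^{3}/\ell^{2},\ell)$. Then $\Omega_{H}=j(r_{h})/(3r_{h}^{3})+O(\Omega_{H}\ell^{-2}\ln\ell)$, so $j(r_{h})/\Omega_{H}\to24$. Restoring the mass,
\begin{equation}
J=\left(4M^{3}+\frac{\lambda}{3}\,Q^{2}\ell\right)\Omega_{H}\,[1+o(1)].
\label{inertia}
\end{equation}
The field lines corotate with the horizon for $r\ll\ell$, and the second term is their moment of inertia. At the photon sphere, $\Omega_{g}<2J/r_{ps}^{3}$ is negligible compared with $\Omega_{H}$, while
\begin{equation}
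\frac{\Omega_{f}(r_{ps})}{\Omega_{H}}\to\int_{1}^{\infty}\frac{f_{0}}{w}\,dv=2\int_{1}^{\infty}\frac{(v-1)v^{2}}{w^{3}}\,dv=\frac{1}{\sqrt{2}}-\frac{\lambda}{2}.
\end{equation}
The last step uses the invariance of $v^{2}w^{-3}dv$ under $v\to1/v$. With Eqs.~(\ref{ham}), (\ref{nukappa}) and (\ref{static}), the caustic drift is
\begin{equation}
\nu_{\infty}=\frac{3\,(2-\sqrt{2}\,\lambda)}{4}\,\frac{J\ell}{12M^{3}+\lambda Q^{2}\ell}\,[1+o(1)],
\label{nularge}
\end{equation}
uniformly for bounded $|Q|/M$ as $\ell/M\to\infty$. In particular, at fixed $M$ and $Q$,
\begin{equation}
\lim_{b\to\infty}\nu_{\infty}=\frac{3}{2}\left[\frac{\sqrt{\pi}}{\Gamma(3/4)^{2}}-\frac{1}{\sqrt{2}}\right]\frac{J}{Q^{2}}\approx0.710\,\frac{J}{Q^{2}} .
\label{limit}
\end{equation}
In this limit $\psi$ tends to the Schwarzschild function, so the Newman--Janis geodesics give the Kerr value $2J/(3\sqrt{3}M^{2})$. The true drift is larger by a factor of about $1.84\,M^{2}/Q^{2}$, which is close to $184$ for $|Q|=M/10$. The displacement $u_{ps}\nu_{\infty}$ of the limiting ring, per unit $J$, grows without bound as $\sqrt{|b|}$. Comparison with Eq.~(\ref{smallb}) shows that, for small charge, the drift first decreases with $|b|$ and later rises far above the Kerr value.

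\section{Conclusions}

The relativistic images of a slowly rotating Einstein--Born--Infeld black hole were obtained for any inclination and for all charges and couplings with a nondegenerate horizon. Rotation enters through one function, the angular velocity of light in Eq.~(\ref{ham}), which is given by a convergent series and quadratures. It lies strictly between the angular velocities of the inertial frames and of the field lines, so the background metric alone underestimates it. Each order of images has one caustic, displaced against the rotation. For strong nonlinearity the field carries most of the angular momentum, and the drift of the caustics is set by $J/Q^{2}$ instead of $J/M^{2}$.

The results assume geometrical optics and are of first order in $J$, except for Eqs.~(\ref{allspin}), which are of second order in $Q$. In particular, Eqs.~(\ref{nularge}) and (\ref{limit}) are limits of the term linear in $J$, and their use requires $\ell\,\Omega_{H}\ll1$. The finite size of the caustics is an effect of order $J^{2}$ \cite{bozzakerr}. It has not been calculated here, and the point source magnifications apply only outside it. The large departures from Kerr lensing need $\ell\gg M$, and no claim is made that astrophysical black holes reach this regime.

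\end{document}
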